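\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\operatorname{D}}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{\mathbb F}

\title{Lossless Hardness Condensation by Repeated Squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many inputs are needed to show that a communication problem is hard?
Mackenzie recently proved that a Boolean matrix of deterministic
communication complexity $c\ge4$ contains a $2^k$-by-$2^k$ submatrix of
complexity at least $(1-\varepsilon)(k+1)$, with
$k\ge(\varepsilon c-4)/3$. We give a short proof of this theorem.

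The proof combines two protocols at the cost of one bit, and uses this
operation in two ways. The first finds a submatrix that stays hard when a
constant fraction of its rows and columns is deleted. The second shows
that the number of maximal easy rectangles is at most squared by each
additional bit. One random sample then selects the rows and the columns
together. The bounds improve slightly: we obtain
$k\ge\max\{1,(\varepsilon c-5)/2\}$, and a square of side $2^{c-2}$ with
complexity at least $c/3-1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that Alice, who holds a row of a Boolean matrix, and Bob, who
holds a column, need $c$ bits of communication~\cite{Yao79} to determine
the entry where the two meet. The matrix may have far more than $2^c$ rows
and columns. Can we discard all but $2^{O(c)}$ of them and keep the cost
at $\Omega(c)$?

This is Hamed Hatami's \emph{lossless condensation} question, which
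appears as Open Problem~2 of G\"o\"os, Newman, Riazanov, and
Sokolov~\cite{GNRS24}. Mackenzie~\cite{Mac26} settled it in a strong form.
No square of side $2^k$ costs more than $k+1$ bits, and he found a square
within a factor $1-\varepsilon$ of this limit, with $k$ linear in $c$. Our
purpose is to give a simpler proof of his theorem. The argument is
self-contained and occupies
Sections~\ref{sec:prelim}--\ref{sec:condensation}.

\subsection{Results}

We write $\D(M)$ for the deterministic communication complexity of $M$.
As in~\cite{Mac26}, the answer must be the label of the leaf that the
protocol reaches.

\begin{theorem}[Lossless condensation]\label{thm:main}
Suppose that $M$ is a finite total Boolean matrix, $c=\D(M)\ge4$, and
$0<\varepsilon<1$. Then, for some integer $k$ with $1\le k\le c-1$, one
can select $2^k$ distinct rows and $2^k$ distinct columns of $M$, forming
a submatrix $N$, so that
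\[
 k\ge\frac{\varepsilon c-5}{2}
 \qquad\text{and}\qquad
 \D(N)\ge(1-\varepsilon)(k+1).
\]
\end{theorem}

Since $k\ge1$, we have $3k\ge2k+1\ge\varepsilon c-4$. This is the bound
of~\cite[Theorem~1.1]{Mac26}, for every $c$ and $\varepsilon$ allowed
there. The refined bound
$k\ge(\varepsilon c-\lceil\log(c+1)\rceil-3)/2$
of~\cite[Theorem~5.5]{Mac26} also follows. The logarithmic term likewise
disappears from~\cite[Corollary~1.2]{Mac26}.

\begin{corollary}[A third of the complexity]\label{cor:third}
If $c=\D(M)\ge4$, then some $2^{c-2}$-by-$2^{c-2}$ submatrix $N$ of $M$
has $\D(N)\ge c/3-1$.
\end{corollary}

Read as an algorithm, the same proof recovers~\cite[Theorem~1.3]{Mac26}
with the improved bound on $k$.

\begin{theorem}[Constructive condensation]\label{thm:algorithm}
For each fixed rational $0<\varepsilon<1$ there is a deterministic
algorithm with the following guarantee. Its input is a Boolean matrix $M$
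with $T$ entries and an integer $d\ge4$. In time $2^{O(2^d)}T^{O(1)}$ it
outputs a protocol for $M$ of depth less than $d$, or else a
$2^k$-by-$2^k$ submatrix $N$ with
\[
 1\le k\le d-2,\qquad k\ge\frac{\varepsilon d-5}{2},\qquad
 \D(N)\ge(1-\varepsilon)(k+1).
\]
\end{theorem}

\subsection{Proof ideas}

A matrix of large rank has a large nonsingular minor, which is maximally
hard. The real task is to condense a matrix of small rank $r$ while losing
only $O(\log r)$ bits. Sampling the matrix uniformly can fail, because its
hardness may sit in a tiny corner. We therefore begin by finding a
submatrix in which the hardness is spread out.

\paragraph{A numerical example.}
Suppose that \emph{every} submatrix can be solved with $s$ bits after
deleting a tenth of its rows and a tenth of its columns. In a
$100$-by-$100$ submatrix, this leaves out $10$ rows and $10$ columns.
Apply the assumption again to the $10$-by-$100$ strip of omitted rows, and
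let Alice say which of the two protocols to run. With $s+1$ bits we now
omit at most $1$ row and $20$ columns. Next apply this improved procedure
to the strip of omitted columns, and let Bob choose. With $s+2$ bits we
omit at most $2$ rows and $4$ columns.

\paragraph{Squaring the error.}
In general, two bits turn an omitted fraction $\delta$ into $4\delta^2$.
There are at most $2^r$ distinct rows and columns, so after about
$2\log r$ extra bits nothing is omitted. The assumption must therefore
fail for some $s=c-2\log r-O(1)$. That is, some submatrix needs more than
$s$ bits even after any small constant fraction of its rows and columns is
deleted.

\paragraph{Squaring the count.}
A maximal rectangle solvable with $s+1$ bits is determined by the first
speaker and two maximal rectangles solvable with $s$ bits. Each bit thus
at most squares the number of maximal rectangles, which starts at about
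$2^{r^2}$. By a union bound, $O(r^22^s)$ random entries of the submatrix
just found fit in none of them. The rows and columns of these entries form
the hard square.

\subsection{Related work}

Hrube\v{s}~\cite{Hru24} obtained condensation to input length
$\Omega(\sqrt c)$ by counting maximal sets in a low-rank matrix and
applying a sampling and covering argument. Mackenzie~\cite{Mac26} reached
linear input length by counting whole protocols. We keep that idea, the
union bound, and his case split on the rank. The use of a minor in the
high-rank case already appears in~\cite{GNRS24}.

The route through the low-rank case is different. Mackenzie defines
partial protocols and their domains of compatible columns, expresses each
domain as a formula in leaf conditions, and counts these conditions by
means of minimal witness sets and row sums. He then builds a greedy cover
and runs the argument twice, once for each player. Our proof replaces
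these steps by Lemmas~\ref{lem:robust} and~\ref{lem:count}. The change of
order explains why less work gives a better bound. His first sample must
defeat protocols of depth about $s+\log r$, to leave room for the second
pass, and this multiplies its size by about $r$. We pay for both players
before sampling, so we count only at depth $s$, where a crude count is
enough.

The individual tools have precedents. The one-bit operation on rectangles
is the rule for OR and AND gates in the correspondence of Karchmer and
Wigderson~\cite{KW90}, and Mackenzie uses it in his
algorithm~\cite[Lemma~6.2]{Mac26}. Reducing two kinds of error by
alternating these gates is the amplification method of Moore and
Shannon~\cite{MS56} and Valiant~\cite{Val84}. Calling a procedure again on
its own failures is in the spirit of Schapire's boosting~\cite{Sch90}.
Dinur and Meir~\cite{DM16} also pass to a rectangle whose dense
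subrectangles remain hard, in their fortification lemma for protocol size.
Describing a monochromatic rectangle by a few spanning rows is a standard
device; compare~\cite{BTV10,Hru24}. Finally, Gaspers, He, and
Mackenzie~\cite[Theorem~9.4]{GHM} use protocol domains to show that
sampling columns and then rows preserves the hardness of a low-rank matrix
whose dense restrictions are all hard. Our sampling step is of the same
kind, and Lemma~\ref{lem:robust} shows that every matrix contains a
submatrix to which it applies. The overall pattern resembles the
anticheckers of Lipton and Young~\cite{LY94}.

\section{Preliminaries}\label{sec:prelim}

Let $M:X\times Y\to\{0,1\}$, with $X$ and $Y$ finite and nonempty. A
protocol is a binary tree whose leaves are labelled $0$ or $1$. Each
internal node belongs to one player, who selects a child as a function of
his or her own input. The number $\D(M)$ is the least depth of a protocol
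that leads every $(x,y)$ to a leaf labelled $M(x,y)$. Logarithms are
binary, and depth parameters are nonnegative integers.

\subsection{Rectangles and joins}

A \emph{rectangle} $A\times B$ is given by a row set $A\subseteq X$ and a
column set $B\subseteq Y$. Its \emph{depth} is the communication
complexity of $M$ restricted to it, or zero if $A$ or $B$ is empty.
Passing to a subrectangle never increases depth. The two \emph{joins} of
$A_0\times B_0$ and $A_1\times B_1$ are
\[
 (A_0\cup A_1)\times(B_0\cap B_1)
 \qquad\text{and}\qquad
 (A_0\cap A_1)\times(B_0\cup B_1).
\]
We call the first Alice's join and the second Bob's. \emph{If two
rectangles have depth at most $s$, their joins have depth at most $s+1$.}
Indeed, on her join Alice sends an index $i$ with $x\in A_i$, and the
players run the protocol for $A_i\times B_i$. Bob's join is symmetric.

\subsection{Rank}

A player can treat equal rows, or equal columns, as the same input.
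Deleting repetitions therefore leaves a submatrix with the same
complexity, and we assume from now on that $M$ has no repeated row or
column. Let $r$ be its rank over $\F_2$, and put
\[
 h=\lceil\log(r+1)\rceil .
\]
Thus $r<2^h$, and $2^{h-1}\le r$ unless $r=0$. The following facts are
standard; the last is the rank bound of Mehlhorn and Schmidt~\cite{MS82}.

\begin{lemma}\label{lem:facts}\leavevmode
\begin{enumerate}
\item[(a)] Both $|X|$ and $|Y|$ are at most $2^r$.
\item[(b)] A rectangle with at most $2^k$ rows, or at most $2^k$ columns,
has depth at most $k+1$.
\item[(c)] For $1\le k\le h-1$, some $2^k$-by-$2^k$ submatrix has depth
exactly $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the row space and the column space each have $2^r$ elements. For
(b), one player sends an input and the other sends the answer. For (c),
take a nonsingular submatrix of order $2^k\le r$. In any protocol for it,
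the inputs reaching a given leaf form a rectangle, so the submatrix is a
sum of matrices of rank at most one, one for each leaf labelled $1$. Hence
there are at least $2^k$ such leaves. There is also a leaf labelled $0$,
since an all-ones matrix has rank one. A binary tree with more than $2^k$
leaves has depth at least $k+1$, and (b) gives equality.
\end{proof}

\section{Robust rectangles}\label{sec:robust}

We first find a good place to sample. Call a nonempty rectangle
\emph{$s$-robust} if every rectangle of depth at most $s$ contains less
than $5/6$ of its entries.

\begin{lemma}[Squaring the error]\label{lem:robust}
If $\D(M)>s+2h+2$, then $M$ has an $s$-robust rectangle.
\end{lemma}

\begin{proof}
Let $P(t,\alpha,\beta)$ be the following statement: every rectangle can be
brought to depth at most $t$ by deleting at most an $\alpha$ fraction of
its rows and at most a $\beta$ fraction of its columns. We claim that
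\begin{equation}\label{eq:step}
 P(t,\alpha,\beta)\ \Longrightarrow\ P(t+1,\alpha^2,2\beta).
\end{equation}
Given $U\times V$, apply the hypothesis to it and obtain $A_0\times B_0$.
Apply the hypothesis again to $(U\setminus A_0)\times V$ and obtain
$A_1\times B_1$. Alice's join of the two results has depth at most $t+1$.
It omits at most $\alpha|U\setminus A_0|\le\alpha^2|U|$ rows of $U$ and at
most $2\beta|V|$ columns of $V$; see Figure~\ref{fig:join}. This
proves~\eqref{eq:step}. Following it by the symmetric step for Bob gives
\[
 P(t,\delta,\delta)
 \ \Longrightarrow\ P(t+1,\delta^2,2\delta)
 \ \Longrightarrow\ P(t+2,2\delta^2,4\delta^2)
 \ \Longrightarrow\ P(t+2,4\delta^2,4\delta^2).
\]
Thus a round of two bits squares the quantity $4\delta$.

Suppose that no rectangle is $s$-robust. A subrectangle with at least
$5/6$ of the entries has at least $5/6$ of the rows and of the columns, so
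$P(s,1/6,1/6)$ holds. After $h+1$ rounds we obtain
$P(s+2h+2,\delta,\delta)$ with
\[
 4\delta=(2/3)^{2^{h+1}}=(4/9)^{2^h}<2^{-r}.
\]
Apply this statement to $X\times Y$. Since $|X|,|Y|\le2^r$, no row or
column is deleted. Hence $\D(M)\le s+2h+2$, a contradiction.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
 \filldraw[fill=blue!12] (0,.9) rectangle (3.3,3);
 \filldraw[fill=orange!20] (.7,.27) rectangle (4,.9);
 \draw[thick] (0,0) rectangle (4,3);
 \node at (1.65,1.95) {$A_0\times B_0$};
 \node at (2.35,.58) {$A_1\times B_1$};
 \node[left] at (0,1.5) {$U$};
 \node[above] at (2,3) {$V$};
 \draw[->,thick] (4.5,1.5) -- (6.5,1.5) node[midway,above] {one bit};
 \filldraw[fill=green!15] (7.7,.27) rectangle (10.3,3);
 \draw[thick] (7,0) rectangle (11,3);
 \node at (9,1.65) {Alice's join};
\end{tikzpicture}
\caption{The step~\eqref{eq:step}. The second rectangle recovers most of
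the rows missed by the first. The price is that a column must belong to
both.}
\label{fig:join}
\end{figure}

\section{Maximal rectangles}\label{sec:count}

We next count the rectangles that the sample must escape. Let $\cR_s$
consist of the inclusion-maximal ones among the nonempty rectangles of
depth at most $s$.

\begin{lemma}[Squaring the count]\label{lem:count}
We have $|\cR_0|\le2^{r^2+1}$ and $|\cR_{s+1}|\le|\cR_s|^2$. Consequently,
\[
 \log|\cR_s|\le(r^2+1)2^s\le2^{s+2h}.
\]
\end{lemma}

\begin{proof}
Let $A\times B\in\cR_0$ have constant value $b$. Choose
$x_1,\ldots,x_r\in A$, with repetition allowed, whose rows span all the
rows in $A$. A column equal to $b$ on $x_1,\ldots,x_r$ agrees there with a
column of $B$. By linearity the two columns agree on all of $A$.
Maximality now shows that $B$ is the set of all columns equal to $b$ on
$x_1,\ldots,x_r$, and that $A$ is the set of all rows equal to $b$ on $B$.
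So the rectangle is determined by $(b,x_1,\ldots,x_r)$, for which there
are $2|X|^r\le2^{r^2+1}$ choices.

Now let $R\in\cR_{s+1}$. If $R$ has depth at most $s$, then $R\in\cR_s$.
Otherwise the first bit of an optimal protocol splits $R$ into two
nonempty rectangles of depth at most $s$. Enlarge each to a member of
$\cR_s$. These members are distinct, as neither can contain $R$. Their
join for the first speaker contains $R$ and has depth at most $s+1$, so it
equals $R$ by maximality. Therefore
\[
 |\cR_{s+1}|\le|\cR_s|+2\binom{|\cR_s|}{2}=|\cR_s|^2.\qedhere
\]
\end{proof}

\section{Lossless condensation}\label{sec:condensation}

Let $c=\D(M)\ge4$. By Lemma~\ref{lem:facts}(b), both $X$ and $Y$ have more
than $2^{c-2}$ elements. A rectangle whose sides are at most $2^{c-2}$ can
therefore be padded to a square of exactly that side, and padding does not
lower its depth. Also, Lemma~\ref{lem:facts}(a) gives $r\ge3$, so $h\ge2$.

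\begin{theorem}[One sample]\label{thm:sample}
Some $2^{c-2}$-by-$2^{c-2}$ submatrix $N$ of $M$ has $\D(N)\ge c-2h-3$.
\end{theorem}

\begin{proof}
Put $s=c-2h-4$ and $m=2^{c-2}$. If $s<0$, any square of side $m$ will do.
Otherwise Lemma~\ref{lem:robust} gives an $s$-robust rectangle, and
Lemma~\ref{lem:count} gives $|\cR_s|\le2^{m/4}$. Draw $m$ entries of the
robust rectangle uniformly and independently. The probability that some
member of $\cR_s$ contains all of them is at most
\begin{equation}\label{eq:union}
 2^{m/4}(5/6)^m<1,
\end{equation}
because $(6/5)^4>2$. Fix a sample that lies in no member of $\cR_s$. Its
rows and columns form a rectangle with sides at most $m$ and depth at
least $s+1$. Pad this rectangle to a square of side $m$.
\end{proof}

It remains to choose between this square and a minor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varepsilon c\le2h+3$, take $k=h-1$. Then $k\ge1$ and
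$k\ge(\varepsilon c-5)/2$. Lemma~\ref{lem:facts}(c) gives a square of side
$2^k$ and depth $k+1$. This depth is at most $c$, so $k\le c-1$.

If $\varepsilon c>2h+3$, take $k=c-2$, which satisfies all the required
bounds on $k$. The square of Theorem~\ref{thm:sample} has depth at least
$c-2h-3>(1-\varepsilon)c>(1-\varepsilon)(k+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
If $h\le c/3-1$, Theorem~\ref{thm:sample} gives depth at least $c/3-1$.
Otherwise apply Lemma~\ref{lem:facts}(c) with $k=\min\{h-1,c-2\}$ and pad
the result. Its depth is at least $\min\{h,c-1\}\ge c/3-1$.
\end{proof}

\section{Constructive condensation}\label{sec:algorithm}

The existence proof is now complete. To make it effective, we list the
rectangles that were counted and replace the random sample by a greedy
one.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Remove repeated rows and columns. If one side now has at most $2^{d-2}$
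elements, output the protocol of Lemma~\ref{lem:facts}(b). Otherwise
$h\ge2$. If $\varepsilon d\le2h+3$, use Gaussian elimination to output a
nonsingular minor of order $2^k$, where $k=\min\{h-1,d-2\}$. In the
remaining case put $s=d-2h-4\ge0$ and $m=2^{d-2}$.

List the rectangles determined by all tuples $(b,x_1,\ldots,x_r)$, as in
the proof of Lemma~\ref{lem:count}; each has depth zero. Then, $s$ times,
add both joins of every pair of distinct listed rectangles. By the same
proof, the final list contains $\cR_s$ and has at most $2^{m/4}$ members.
Each member comes with a protocol of depth at most $s$.

The proof of~\eqref{eq:step} serves one request at depth $t+1$ by making
two requests at depth $t$. Starting from $X\times Y$, the proof of
Lemma~\ref{lem:robust} thus unfolds into at most $2^{2h+2}\le m$ requests
of the following kind: given a nonempty rectangle, find a subrectangle of
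depth at most $s$ with at least $5/6$ of its entries. Try to serve each
request by intersecting the given rectangle with every member of the list.
If all requests are served, the joins form a protocol for $M$ of depth at
most $s+2h+2<d$, which we output.

Suppose that the request for $U\times V$ fails. Then every listed
rectangle contains less than $5/6$ of the entries of $U\times V$.
Repeatedly select an entry of $U\times V$ that lies in the fewest members
of the list, and keep only the members containing it. By averaging, each
selection keeps at most $5/6$ of them. By~\eqref{eq:union}, the list is
empty after at most $m$ selections. The selected entries then lie in no
common member of $\cR_s$. Pad their rows and columns to a square of side
$m$, and output it with $k=d-2$. Its depth is at least
$d-2h-3>(1-\varepsilon)d$. Every step takes time polynomial in $T$ and
$2^m$.
\end{proof}

\section{Further questions}

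The loss of $2h$ bits in Theorem~\ref{thm:sample} arises in both
Lemma~\ref{lem:robust} and Lemma~\ref{lem:count}. For real rank,
Mackenzie's row-sum encoding gives a finer count at the leaves. Can the
factor two in Lemma~\ref{lem:robust} be reduced as well, and can the
fraction $1/3$ in Corollary~\ref{cor:third} be raised? We also leave open
his question of whether depth exactly $k+1$ can always be attained with
$k=\Omega(c)$.

\paragraph{AI assistance.}
This paper was written by the language model Claude, starting
from~\cite{Mac26}.

\begin{thebibliography}{GNRS24}

\bibitem[BTV10]{BTV10}
Binh-Minh Bui-Xuan, Jan Arne Telle, and Martin Vatshelle.
$H$-join decomposable graphs and algorithms with runtime single
exponential in rankwidth.
\emph{Discrete Applied Mathematics} 158, 2010.

\bibitem[DM16]{DM16}
Irit Dinur and Or Meir.
Toward the KRW composition conjecture: cubic formula lower bounds via
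communication complexity.
In \emph{CCC}, 2016. ECCC TR16-035.

\bibitem[GHM]{GHM}
Serge Gaspers, Tao Zixu He, and Simon Mackenzie.
NP-hardness and additive inapproximability of deterministic communication
complexity.
arXiv:2508.05597, revised version.

\bibitem[GNRS24]{GNRS24}
Mika G\"o\"os, Ilan Newman, Artur Riazanov, and Dmitry Sokolov.
Hardness condensation by restriction.
In \emph{STOC}, 2024. ECCC TR23-181.

\bibitem[Hru24]{Hru24}
Pavel Hrube\v{s}.
Hard submatrices for non-negative rank and communication complexity.
In \emph{CCC}, LIPIcs 300, article 13, 2024.

\bibitem[KW90]{KW90}
Mauricio Karchmer and Avi Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
\emph{SIAM Journal on Discrete Mathematics} 3, 1990.

\bibitem[LY94]{LY94}
Richard J. Lipton and Neal E. Young.
Simple strategies for large zero-sum games with applications to complexity
theory.
In \emph{STOC}, 1994.

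\bibitem[Mac26]{Mac26}
Simon Mackenzie.
Lossless hardness condensation in deterministic communication complexity.
arXiv:2609.28691, 2026.

\bibitem[MS56]{MS56}
Edward F. Moore and Claude E. Shannon.
Reliable circuits using less reliable relays.
\emph{Journal of the Franklin Institute} 262, 1956.

\bibitem[MS82]{MS82}
Kurt Mehlhorn and Erik M. Schmidt.
Las Vegas is better than determinism in VLSI and distributed computing.
In \emph{STOC}, 1982.

\bibitem[Sch90]{Sch90}
Robert E. Schapire.
The strength of weak learnability.
\emph{Machine Learning} 5, 1990.

\bibitem[Val84]{Val84}
Leslie G. Valiant.
Short monotone formulae for the majority function.
\emph{Journal of Algorithms} 5, 1984.

\bibitem[Yao79]{Yao79}
Andrew Chi-Chih Yao.
Some complexity questions related to distributive computing.
In \emph{STOC}, 1979.

\end{thebibliography}
\end{document}
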